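\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Cells}{\mathcal C}
\newcommand{\Loss}{\mathcal W}
\newcommand{\W}{\mathbb W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\norm}[1]{\lVert#1\rVert}
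\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\dtg}{\dot{\tilde\gamma}}

\begin{document}
\title{Sharp convergence rates of optimal transport regularization for cell tracking in dynamic PET}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A moving tracer distribution can be reconstructed from positron emission tomography (PET) data by minimizing a negative Poisson log-likelihood plus $\beta$ times the Benamou--Brenier energy. This convex method is known to be consistent as the intensity $q$ tends to infinity. We determine its rate of convergence when the ground truth consists of finitely many cells that move, without colliding, along paths of finite kinetic energy. For $q^{-2/3}\le\beta\le\beta_0$ the worst-case mean squared Wasserstein-2 error has the exact order $\beta+(\beta q^2)^{-1/3}$. The weight $\beta\simeq q^{-1/2}$ thus gives a Wasserstein error $q^{-1/4}$, which no method can improve even for two resting cells at known positions. No source condition is needed, and the method is not told the number of cells. Whole trajectories are recovered at the same rate, and the velocities converge. For arbitrary ground truths of finite energy we prove the optimal rate $q^{-1/3}$ in data space.
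\end{abstract}

\section{Introduction}

Positron emission tomography (PET) can follow a few radioactively labelled cells through the body. A detected decay provides a time stamp and a line that passes close to one of the cells, unless a photon was scattered. No two decays happen at the same time, so a reconstruction has to connect the events through some assumption on the motion.

Schmitzer, Sch\"afers and Wirth \cite{SSW} proposed to penalize kinetic energy. Their reconstruction $\hat\rho$ minimizes
\begin{equation}\label{eq:functional}
\En(\rho)=m(\rho)-\frac1q\int\log(A\rho)\dint E_q+\beta S(\rho)
\end{equation}
among all curves $\rho=(\rho_t)_{t\in[0,1]}$ of nonnegative measures with constant mass $m(\rho)$. Here $A$ is the forward operator. The measurement $E_q$ is a Poisson point process with intensity $qA\rho^\dagger$, where $\rho^\dagger$ is the ground truth. The regularizer is the Benamou--Brenier energy
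\[
S(\rho)=\min\left\{\int_0^1\!\!\int\Big|\frac{\d\eta_t}{\d\rho_t}\Big|^2\dint\rho_t\dint t\ \middle|\ \partial_t\rho+\operatorname{div}\eta=0\right\}.
\]
Unlike a fit of individual trajectories \cite{LKP}, this problem is convex and does not involve the number of cells. The model is derived in \cite{MSW}, and the same regularizer is used for other dynamic inverse problems \cite{BF,BCFR}.

Mauritz and Wirth \cite{MW} computed the $\Gamma$-limit of \eqref{eq:functional} as $q\to\infty$. They deduced that $\hat\rho$ converges weakly-* to $\rho^\dagger$ if the resolution is refined and $\beta\to0$ slowly enough. They name convergence rates as the next step and note that even the appropriate metric is unclear. Without rates one cannot say how $\beta$ should be chosen, or whether the convenience of a convex problem is paid for by a loss of accuracy.

In this article we answer these questions for cell tracking. We measure the error by
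\[
\Loss(\rho,\rho')=\int_0^1\W_2^2\Big(\frac{\rho_t}{m(\rho)},\frac{\rho'_t}{m(\rho')}\Big)\dint t,
\]
where $\W_2$ is the Wasserstein-2 distance. Let $\Cells$ be the class of $K$ separated cells with bounded kinetic energy (Definition~\ref{def:cells}). Our main result is
\begin{equation}\label{eq:main}
\sup_{\rho^\dagger\in\Cells}\Ex\,\Loss(\hat\rho,\rho^\dagger)\simeq\beta+(\beta q^2)^{-1/3}
\qquad\text{for }q^{-2/3}\le\beta\le\beta_0 .
\end{equation}
The right-hand side is smallest for $\beta\simeq q^{-1/2}$, where it has order $q^{-1/2}$. For $K\ge2$ this is the minimax risk, and it remains so if the cells are known to rest at given positions. In this metric, therefore, neither the motion nor the unknown number of cells affects the rate.

The second term in \eqref{eq:main} has a simple explanation. A small amount of mass that changes its course on a time scale $\ell$ can follow the fluctuations of the data. Per unit mass it gains $(q\ell)^{-1/2}$ in likelihood and pays $\beta/\ell^2$ in energy. Both are of order $(\beta q^2)^{-1/3}$ for $\ell=(\beta^2q)^{1/3}$, and the reconstruction misplaces this much mass.

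Earlier error estimates concern static sources or straight motion. Static super-resolution is analysed with dual certificates in \cite{CFG,DP}. Alberti et al.\ \cite{AARW} recover particles of constant velocity from finitely many snapshots. For that model Holler, Schl\"uter and Wirth \cite{HSW} obtain error estimates in unbalanced Wasserstein distances under a source condition. Rates for Poisson data under variational source conditions are due to Werner and Hohage \cite{WH}. In the statistics of static mixtures the exponent $1/4$ goes back to Chen \cite{Chen}, and Zhang and Volgushev \cite{ZV} recently showed that the nonparametric maximum likelihood estimator attains it for finite univariate Gaussian and Poisson mixtures. We know of no earlier rate for \eqref{eq:functional}.

The usual route to a rate is to bound the residual $A\hat\rho-A\rho^\dagger$ and then to apply a static stability estimate. Even with the optimal residual bound this gives only $\Loss\lesssim q^{-1/3}$. The residual is dominated by errors in the cell positions, which enter $\Loss$ quadratically, but the stability estimate must treat all of it as misplaced mass, which enters linearly. We separate the two effects by comparing $\hat\rho$ with the best fit by exactly $K$ paths. The idea of such a comparison is familiar from support recovery \cite{DP}. Here, however, the fit does not minimize $\En$, and we have to quantify by how much it fails to do so. This includes competitors whose mass switches between the cells.

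\subsection{Contributions of the article}
\begin{itemize}
\item In Section~\ref{sec:PPP} we bound the Poisson noise on a prescribed time scale, uniformly over test functions and without logarithmic loss.
\item In Section~\ref{sec:BB} we expand the Benamou--Brenier energy around finitely many separated paths. The expansion holds for all competitors, not only for nearby ones.
\item In Section~\ref{sec:forward} we state the properties of $A$ that are used, in any dimension. We verify them for PET, both for continuous detectors and for all sufficiently small detectors. The detector size need not tend to zero as $q\to\infty$.
\item Section~\ref{sec:rates} contains the rates. For every ground truth of finite energy, $\beta\simeq q^{-2/3}$ gives the rate $q^{-1/3}$ in data space (Theorem~\ref{thm:data}). After a rounding step it gives the same rate for the cell positions (Corollary~\ref{cor:positions}). The two halves of \eqref{eq:main} are Theorems~\ref{thm:upper} and~\ref{thm:lower}. The former also shows that trajectories and velocities are recovered. Theorem~\ref{thm:minimax} shows that the exponents $1/3$ and $1/4$ are optimal among all estimators.
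\end{itemize}
We assume a smooth positron range kernel and a positive scatter probability. The unbiasing factor of \cite{SSW} is set to one, as in the consistency result of \cite{MW}. Time stamps are exact, except in Remark~\ref{rem:bins}. Colliding cells and the order of $\Loss$ for $\beta\ll q^{-2/3}$ are not covered.

\subsection{Preliminaries and notation}
The tracer lives in a compact convex set $D\subset\R^d$ with nonempty interior, and $B\supset D$ is an open ball. Detections take values in a standard Borel probability space $(Y,\nu)$. We fix $K\in\mathbb N$ and $\Delta\in(0,1)$. We also fix a smooth function $\chi\colon\R^d\to[0,1]$ with $\chi(x)=1$ for $|x|\le\Delta/2$ and $\chi(x)=0$ for $|x|\ge\Delta$.

Measures and their derivatives are regarded as elements of the Hilbert space $\X=H^{d+5}(B)^*$, whose norm is written $|\cdot|$. The map $x\mapsto\delta_x\in\X$ has three bounded continuous derivatives, and $v\cdot\nabla\delta_x$ denotes its derivative in direction $v$. For $j=1,2$ we put
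\[
|T|_{-j}=\sup\{T(\varphi)\mid\varphi\in H^{d+5}(B),\ \norm\varphi_{C^j(D)}\le1\},
\]
so that $|T|\lesssim|T|_{-2}\lesssim|T|_{-1}$. On measures, $|\cdot|_{-1}$ is equivalent to the flat norm. The norm of $L^2(\nu)$ is $|\cdot|_\nu$. Single bars always refer to a fixed time. The norms $\norm\cdot_p$ and $\norm\cdot_{H^1}$ are taken over $t\in(0,1)$, with values in $\R^n$, $\X$ or $L^2(\nu)$. A dot is a time derivative.

The symbols $\lesssim$, $\simeq$, $O(\cdot)$ and the letters $c,C,\beta_0>0$ refer to constants that depend only on $D,K,\Delta$ and the constants in Assumption~\ref{ass:forward}. In particular they do not depend on $q\ge1$, $\beta$ or the ground truth. The following symbols are used throughout.

\medskip\noindent
\begin{tabular}{@{}lp{12.6cm}}
$\Gamma$ & The space $H^1((0,1);D)$ of paths.\\
$\pi^\dagger,\hat\pi,\tilde\pi$ & Measures on $\Gamma$: ground truth, reconstruction, and best fit by $K$ paths. Their time marginals are $\rho^\dagger,\hat\rho,\tilde\rho$ and their masses $m^\dagger,\hat m,\tilde m$.\\
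$f^\dagger$, $N$ & The density $f^\dagger(t,y)=A\rho^\dagger_t(y)$ and the number of detected events.\\
$Z$ & The noise $\frac1qE_q-f^\dagger\,\d t\otimes\nu$. We write $\pair Zg=\int g\dint Z$.\\
$\W_{L^2},\W_{H^1}$ & Wasserstein-2 distances on $\Gamma$ for the $L^2$ and the $H^1$ norm.
\end{tabular}

\medskip\noindent
Wasserstein distances are always taken after normalizing both measures to unit mass. The zero measure is normalized to some fixed Dirac measure.

\section{Poisson point processes}\label{sec:PPP}

In this section $E_q$ is a Poisson point process on $[0,1]\times Y$ with intensity $qf^\dagger\d t\otimes\nu$, where $0\le f^\dagger\lesssim1$. We use the Marcinkiewicz--Zygmund inequality in a Hilbert space (see \cite{Pinelis}): independent centred random vectors satisfy
\begin{equation}\label{eq:MZ}
\Ex\Big|\sum_{j=1}^nX_j\Big|^p\le C_pn^{p/2}\max_j\Ex|X_j|^p\qquad\text{for }p\ge2 .
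\end{equation}

\begin{lemma}[Noise on a time scale]\label{lem:noise}
Let $H$ be a separable Hilbert space and let $\Phi\colon Y\to H^*$ be measurable with $|\Phi|\lesssim1$. For each $s\in[1/q,1]$ there is a random step function $\xi_s\ge0$ such that, almost surely, all $F\in W^{1,1}((0,1);H)$ satisfy
\[
\Big|\int\pair{\Phi(y)}{F_t}\dint Z(t,y)\Big|\le(qs)^{-1/2}\int_0^1\xi_s\,(|F_t|+s|\dot F_t|)\dint t .
\]
For every $p\ge2$ we have $\Ex\,\xi_s(t)^p\le C_p$ and $\Prob(\norm{\xi_s}_2>C)\le C_ps^p$. The function $\xi_1$ is constant in time.
\end{lemma}

\begin{proof}
Divide $(0,1]$ into $\lceil1/s\rceil$ equal intervals $I_i=(t_{i-1},t_i]$. Their length lies in $[s/2,s]$. On $I_i$ consider the martingale $L_i(t)=\int_{(t_{i-1},t]\times Y}\Phi\dint Z$. Its final value is a sum of $\lceil qs\rceil$ independent centred increments over intervals of length at most $1/q$. Each increment is bounded by $C(1+P)/q$ for a Poisson variable $P$ of bounded mean. By \eqref{eq:MZ} and Doob's inequality, $\Ex\sup_{I_i}|L_i|^p\le C_p(s/q)^{p/2}$.

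Integration by parts and the bound $|F_{t_i}|\le\int_{I_i}(\frac2s|F|+|\dot F|)\dint t$ give
\[
\Big|\int_{I_i}\pair{\d L_i}{F}\Big|\le\sup_{I_i}|L_i|\Big(|F_{t_i}|+\int_{I_i}|\dot F|\dint t\Big)\le\frac2s\sup_{I_i}|L_i|\int_{I_i}(|F|+s|\dot F|)\dint t .
\]
So we may take $\xi_s=2(q/s)^{1/2}\sup_{I_i}|L_i|$ on $I_i$. Then $\norm{\xi_s}_2^2$ is an average of $\lceil1/s\rceil$ independent variables with bounded moments of all orders. The tail bound follows from \eqref{eq:MZ} and Markov's inequality.
\end{proof}

The next lemma is the standard symmetrization and contraction argument. Keeping a penalty inside the supremum is an idea used in \cite{LRS}.

\begin{lemma}[Removing the logarithm]\label{lem:contraction}
Let $(f_\iota)_\iota$ be a family of measurable functions on $[0,1]\times Y$ with values in $[c,C]$ that is separable in the supremum norm. Let $f^\circ$ be one of them, and let $p_\iota\ge0$. If $E_q'$ is an independent copy of $E_q$ and $Z'=(E_q-E_q')/q$, then
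\[
\Ex\sup_\iota\big\{\pair Z{\log(f_\iota/f^\circ)}-p_\iota\big\}\le\Ex\sup_\iota\big\{c^{-1}\pair{Z'}{f_\iota-f^\circ}-p_\iota\big\}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, replacing $Z$ by $Z'$ can only increase the left-hand side. Given $E_q+E_q'$, the signs of the atoms of $qZ'$ are independent and symmetric. For such signs $\sigma_j$, the contraction principle \cite[Lemma 5]{MZ} states that
\[
\Ex\sup_\iota\Big\{\sum_j\sigma_jg_j(\iota)-p_\iota\Big\}\le\Ex\sup_\iota\Big\{\sum_j\sigma_jh_j(\iota)-p_\iota\Big\}
\]
whenever $|g_j(\iota)-g_j(\iota')|\le|h_j(\iota)-h_j(\iota')|$ for all $j,\iota,\iota'$. It applies because the logarithm is $c^{-1}$-Lipschitz on $[c,C]$.
\end{proof}

\section{Benamou--Brenier regularization}\label{sec:BB}

A finite nonnegative measure $\pi$ on $\Gamma$ has time marginals $\rho_t=\int\delta_{\gamma(t)}\dint\pi$ and energy $S(\pi)=\int\norm{\dot\gamma}_2^2\dint\pi$. By the superposition principle \cite[Thm.\,8.2.1]{AGS}, a finite $S(\rho)$ is the minimum of $S(\pi)$ over all $\pi$ with marginals $\rho$. We may therefore regard $\En$ as a functional of $\pi$, with $S(\pi)$ in place of $S(\rho)$. Its minimizers $\hat\pi$ are the lifts of minimal energy of the reconstructions $\hat\rho$.

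Consider a reference measure $\tilde\pi=\sum_{k=1}^K\tilde m_k\delta_{\tg_k}$ such that
\[
\tilde m_k\simeq1,\qquad|\tg_k(t)-\tg_l(t)|\ge2\Delta\quad(k\ne l),\qquad\norm v_2\lesssim1\quad\text{for }v=\textstyle\sum_k|\dtg_k| .
\]
Let $\pi$ be any measure of finite energy and mass $m\simeq1$. For a path $\gamma$ put $z_k=\gamma-\tg_k$. Let $z(t)=z_k(t)$ and $w(t)=\dot z_k(t)$ for the smallest index $k$ that minimizes $|z_k(t)|$. This index may change with $t$. We define the following functions of time:
\begin{gather*}
V=\int|z|^2\dint\pi,\qquad Q=\int|w|^2\dint\pi,\qquad\mu_k=\int\chi(z_k)\dint\pi-\tilde m_k,\qquad P_k=\int\chi(z_k)z_k\dint\pi,\\
M=V+\sum_k|\mu_k|,\qquad T=\rho-\tilde\rho-\sum_kP_k\cdot\nabla\delta_{\tg_k}.
\end{gather*}
We also put $R=\int_0^1Q\dint t$. The vector $P_k$ describes a displacement of the $k$th cell. The quantity $M$ measures spread and misplaced mass, and $R$ is the kinetic energy relative to the nearest cell.

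\begin{lemma}[Expansion around separated paths]\label{lem:expansion}
The following estimates hold.
\begin{enumerate}[label=(\alph*)]
\item $|T|\lesssim M$, $\ |\dot T|\lesssim\sqrt{MQ}+Mv$ and $|\dot P_k|\lesssim\sqrt Q$ at almost every time.
\item $\norm M_\infty\lesssim\norm M_1+\sqrt{\norm M_1R}$.
\item $S(\pi)-S(\tilde\pi)-2\sum_k\int_0^1\dtg_k\cdot\dot P_k\dint t\ge\frac12R-C\norm M_\infty$.
\item $M(t)\simeq\W_2^2(\rho_t,\tilde\rho_t)+|m-\tilde m|$.
\item $\W_{H^1}^2(\pi,\tilde\pi)\lesssim\norm M_1+R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi(z_k)$ or $\nabla\chi(z_k)$ is nonzero, then $k$ is the unique nearest index. In the second case we also have $|z|\ge\Delta/2$. Hence, almost everywhere,
\begin{equation}\label{eq:pathwise}
\big|\tfrac\d{\d t}\chi(z_k)\big|+\big|\tfrac\d{\d t}|z|^2\big|\lesssim|z||w|,\qquad\big|\tfrac\d{\d t}(\chi(z_k)z_k)\big|\lesssim|w| .
\end{equation}

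(a) We have $T=\int\Psi\dint\pi+\sum_k\mu_k\delta_{\tg_k}$ with
\[
\Psi=\delta_\gamma-\sum_k\chi(z_k)(\delta_{\tg_k}+z_k\cdot\nabla\delta_{\tg_k}).
\]
Where $|z|<\Delta/2$, this is the remainder of a first-order Taylor expansion. There $|\Psi|\lesssim|z|^2$ and $|\dot\Psi|\lesssim|z||w|+|z|^2v$. Elsewhere $|\Psi|\lesssim1$ and $|\dot\Psi|\lesssim|w|+v$, so the same bounds hold. Now integrate in $\pi$, and use \eqref{eq:pathwise} and the Cauchy--Schwarz inequality.

(b) By \eqref{eq:pathwise} we have $|\dot M|\lesssim\sqrt{MQ}$, and $\norm M_\infty\le\norm M_1+\norm{\dot M}_1$.

(c) The left-hand side equals
\[
\int_0^1\!\!\int\Big[|\dot\gamma|^2-\sum_k\chi(z_k)|\dtg_k|^2-2\sum_k\dtg_k\cdot\tfrac\d{\d t}(\chi(z_k)z_k)\Big]\dint\pi\dint t+\sum_k\int_0^1\mu_k|\dtg_k|^2\dint t .
\]
Where $|z|<\Delta/2$, the bracket equals $|w|^2$. Elsewhere it is at least $|w|^2-C|w|v-Cv^2\ge\frac12|w|^2-C|z|^2v^2$. The total is thus at least $\frac12R-C\int_0^1Mv^2\dint t$.

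(d) Moving each point to its nearest $\tg_k(t)$ costs $V$. The resulting masses differ from $\tilde m_k$ by at most $|\mu_k|+CV$. Correcting them costs $O(M)$, since $D$ is bounded. This proves $\gtrsim$. Conversely, $V\lesssim\W_2^2$. Moreover $|\chi(x-\tg_k)-\chi(\tg_l-\tg_k)|\lesssim|x-\tg_l|^2$ for all $x,k,l$. Integrating this against an optimal plan gives $|\mu_k|\lesssim\W_2^2+|m-\tilde m|$.

(e) Let $\Gamma_k=\{\gamma\mid\norm{z_k}_\infty<\Delta/2\}$, and let $\Gamma_0$ contain all other paths. Put $J(\gamma)=\int_0^1(|z|^2+|w|^2)\dint t$. On $\Gamma_k$ we have $\norm{\gamma-\tg_k}_{H^1}^2=J$. On $\Gamma_0$, continuity and \eqref{eq:pathwise} give $\Delta^2/4\le\norm z_\infty^2\lesssim J$, and therefore $\norm{\gamma-\tg_1}_{H^1}^2\lesssim1+J\lesssim J$. In particular $\pi(\Gamma_0)\lesssim\norm V_1+R$. Furthermore $|\pi(\Gamma_k)-\tilde m_k|\le\norm{\mu_k}_1+\pi(\Gamma_0)$. Move $\Gamma_k$ to $\tg_k$ and $\Gamma_0$ to $\tg_1$, and correct the masses as in (d).
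\end{proof}

\section{PET forward operator}\label{sec:forward}

The forward operator is given by a measurable kernel $a\colon\R^d\times Y\to\R$ through $AT(y)=T(a(\cdot,y))$. Only the following properties are needed. Neither of them involves the motion.

\begin{assumption}[Forward operator]\label{ass:forward}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The kernel is smooth in $x$. It satisfies $a\ge a_0>0$ and $|\partial_x^\alpha a|\le C_\alpha$ for all $\alpha$, and $\int a(x,y)\dint\nu(y)=1$ for $x\in D$.
\item There is $\Lambda>0$ such that $|T|_{-2}\le\Lambda|AT|_\nu$ for all
\begin{equation}\label{eq:cone}
T=\lambda+\sum_{k=1}^K(c_k\delta_{x_k}+v_k\cdot\nabla\delta_{x_k}),
\end{equation}
where $\lambda$ is a nonnegative measure on $D$, $c_k\in\R$, $v_k\in\R^d$, and the points $x_k\in D$ have mutual distances at least $2\Delta$.
\end{enumerate}
\end{assumption}

By (i) we have $\sup_y|AT(y)|\lesssim|T|$. To see what (ii) controls, write $\chi_k=\chi(\cdot-x_k)$ and
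\[
\omega(x)=1-\sum_k\chi_k(x)+\sum_k\chi_k(x)|x-x_k|^2 .
\]
On $D$ we have $\omega\simeq\min_k|\cdot-x_k|^2$. Every $T$ of the form \eqref{eq:cone} satisfies $T(\omega)=\int\omega\dint\lambda$, and hence
\begin{equation}\label{eq:moments}
\int\min_k|x-x_k|^2\dint\lambda+\sum_k|T(\chi_k)|+\sum_k\big|T\big((\cdot-x_k)\chi_k\big)\big|\lesssim|T|\lesssim|T|_{-2}\lesssim|AT|_\nu .
\end{equation}
Only the last inequality uses (ii).

We now recall the PET model of \cite{SSW,MSW,MW}. There $d=3$, and the detectors cover the smooth boundary of a convex body $\mathcal D$ that contains $D$ in its interior. The space $Y=\partial\mathcal D\times\partial\mathcal D$ carries the normalized surface measure $\nu$. The positron range kernel $G$ is a smooth probability density, supported in the centred ball of radius $\frac12\dist(D,\partial\mathcal D)$. By \cite[Lemmas 4.1--4.3]{MSW} (see also \cite[Sec.\,4]{MW}), the kernel is
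\begin{equation}\label{eq:PET}
a(x,y)=c_{\mathrm s}+c_{\mathrm d}\,g(y)\int_{\text{line through }y}G(x'-x)\dint\mathcal H^1(x')
\end{equation}
for a bounded, smooth, positive function $g$. The constants $c_{\mathrm s},c_{\mathrm d}>0$ are proportional to the probabilities of scattered and unscattered detection. We normalize them so that $\int a\dint\nu=1$ on $D$, which rescales $q$ and $\beta$ by a constant. For discrete detectors, $a(x,\cdot)$ is replaced by its averages over the detector pairs.

\begin{theorem}[Stability of the PET operator]\label{thm:PET}
For all $K$ and $\Delta$ the kernel \eqref{eq:PET} satisfies Assumption~\ref{ass:forward}. So do all its discretizations whose detector diameters lie below a threshold depending on $K$ and $\Delta$, with constants independent of the detectors.
\end{theorem}

\begin{proof}
Part (i) is clear from \eqref{eq:PET} and is preserved by averaging. We prove (ii).

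\paragraph{Step 1: Positivity makes the norms equivalent.}
Let $T$ be as in \eqref{eq:cone} and let $\norm\varphi_{C^2(D)}\le1$. The function
\[
I\varphi=\sum_k\chi_k\,\big(\varphi(x_k)+\nabla\varphi(x_k)\cdot(\cdot-x_k)\big)
\]
is bounded in $H^{d+5}(B)$. The difference $\varphi-I\varphi$ vanishes with its gradient at each $x_k$, and $|\varphi-I\varphi|\lesssim\omega$ on $D$. Since $\lambda\ge0$,
\[
|T(\varphi)|\le|T(I\varphi)|+\int|\varphi-I\varphi|\dint\lambda\lesssim|T|+T(\omega)\lesssim|T| .
\]
Thus $|T|\ge c|T|_{-2}$.

\paragraph{Step 2: Injectivity.}
The argument extends the one given for measures in \cite[Sec.\,5]{MW}. Let $T\in\X$ satisfy $|T|_{-2}<\infty$ and $AT=0$. Then $T$ is a distribution supported in $D$, and $T(1)=\int AT\dint\nu=0$. By \eqref{eq:PET}, the X-ray transform of the smooth function $G*T$ vanishes. Hence $G*T=0$. The Fourier transforms of $G$ and $T$ are entire and the first is not identically zero, so $T=0$.

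\paragraph{Step 3: Compactness.}
The restriction $H^{d+5}(B)\to C^2(D)$ is compact. The set $\{T\mid|T|_{-2}\le1,\ |T|\ge c\}$ is therefore compact in $\X$. On this set the continuous function $|AT|_\nu$ is positive by Step 2, so it has a positive minimum. Together with Step 1 this proves (ii).

\paragraph{Step 4: Discrete detectors.}
The map $y\mapsto a(\cdot,y)\in C^2(D)$ is continuous on $Y$. Near the diagonal it is even constant, because short chords miss $D+\operatorname{supp}G$. For sufficiently small detectors the discretized operator $A'$ thus satisfies $|(A-A')T|_\nu\le\frac1{2\Lambda}|T|_{-2}$. Then (ii) holds for $A'$ with constant $2\Lambda$.
\end{proof}

From now on $A$ is any operator satisfying Assumption~\ref{ass:forward}. For $\theta=(m_k,x_k)_{k\le K}$ in $\Theta=((\Delta/4,2/\Delta)\times B)^K$ we write $f_\theta=\sum_km_ka(x_k,\cdot)$.

\begin{lemma}[Noise in the likelihood]\label{lem:likelihoodNoise}
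There are functions $\xi_s$ with the moment and tail bounds of Lemma~\ref{lem:noise} such that the following holds. Put
\[
\mathcal N_s[u,u']=(qs)^{-1/2}\int_0^1\xi_s\,(u+su')\dint t .
\]
Then all $H^1$ curves $\theta,\vartheta$ in $\Theta$ and $T$ in $\X$ satisfy
\begin{align}
|\pair Z{\log(f_\theta/f_\vartheta)}|&\lesssim\mathcal N_s\big[|\theta-\vartheta|,\ |\dot\theta|+|\dot\vartheta|\big],\label{eq:N1}\\
|\pair Z{AT/f_\theta}|&\lesssim\mathcal N_s\big[|T|,\ |\dot T|+|T||\dot\theta|\big],\label{eq:N2}\\
|\pair Z{AT/f_\theta-AT/f_\vartheta}|&\lesssim\mathcal N_s\big[|T||\theta-\vartheta|,\ |\dot T|+|T|(|\dot\theta|+|\dot\vartheta|)\big],\label{eq:N3}\\
|\pair Z{(AT)^2}|&\lesssim\mathcal N_s\big[|T|^2,\ |T||\dot T|\big].\label{eq:N4}
\end{align}
\end{lemma}

\begin{proof}
Let $\X'=H^j(\Theta)^*$, with $j$ so large that $\theta\mapsto\delta_\theta\in\X'$ has a bounded continuous derivative. Apply Lemma~\ref{lem:noise} with $H=\X'\oplus(\X\otimes\X')\oplus(\X\otimes\X)$ and
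\[
\Phi(y)=\big(\log f_\bullet(y),\ a(\cdot,y)\otimes(1/f_\bullet(y)),\ a(\cdot,y)\otimes a(\cdot,y)\big).
\]
This map is bounded by Assumption~\ref{ass:forward}(i). The four estimates correspond to the choices $F=\delta_\theta-\delta_\vartheta$, $T\otimes\delta_\theta$, $T\otimes(\delta_\theta-\delta_\vartheta)$ and $T\otimes T$.
\end{proof}

\section{Convergence rates}\label{sec:rates}

Throughout, $\Delta\le m^\dagger\le K/\Delta$. Minimizers of $\En$ exist by the direct method (see \cite[Thm.\,4.7]{MSW}), and $\hat\pi$ is any measurable choice of one. Optimality under scaling of $\hat\pi$ gives
\begin{equation}\label{eq:mass}
\hat m+\beta S(\hat\pi)=N/q .
\end{equation}
On the event $\Omega_1=\{|N/q-m^\dagger|\le m^\dagger/2\}$ we have $\hat m\simeq1$. The upper bound follows from \eqref{eq:mass}. For the lower bound, comparison with a resting unit Dirac mass gives $-\frac Nq\log(C\hat m)\le\En(\hat\pi)\lesssim1$.

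We write $\KL(f)=\int(f-f^\dagger-f^\dagger\log(f/f^\dagger))\dint t\dint\nu$. For $f\simeq1$ we have $\KL(f)\simeq\norm{f-f^\dagger}_2^2$. Any two competitors satisfy
\begin{equation}\label{eq:basic}
\En(\rho)-\En(\rho^\circ)=\KL(A\rho)-\KL(A\rho^\circ)-\pair Z{\log(A\rho/A\rho^\circ)}+\beta\big(S(\rho)-S(\rho^\circ)\big).
\end{equation}

Our first estimate holds for every ground truth and uses only Assumption~\ref{ass:forward}(i). Its proof follows the classical analysis of penalized likelihood estimators \cite{vdG}.

\begin{theorem}[Rate in data space]\label{thm:data}
Let $\rho^\dagger$ be any measurable curve of measures with constant mass, and let $\beta\in(0,1]$. For every $\rho^\circ$ of the same mass and of finite energy,
\[
\Ex\norm{A\hat\rho-A\rho^\dagger}_2^2\lesssim\norm{A\rho^\circ-A\rho^\dagger}_2^2+\beta\big(1+S(\rho^\circ)\big)+\frac1{q\sqrt\beta}.
\]
In particular, if $S(\rho^\dagger)\lesssim1$ and $\beta\simeq q^{-2/3}$, the left-hand side is $O(q^{-2/3})$.
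\end{theorem}

\begin{proof}
Outside $\Omega_1$, \eqref{eq:mass} bounds the squared error by $C(N/q-m^\dagger)^2$, which has mean $O(1/q)$. Put $f^\circ=A\rho^\circ$ and $\pen(\rho)=c\norm{A\rho-f^\circ}_2^2+\beta S(\rho)$ with $c$ small. On $\Omega_1$, \eqref{eq:basic} gives
\[
\tfrac12\pen(\hat\rho)\le C\norm{f^\circ-f^\dagger}_2^2+\beta S(\rho^\circ)+\Xi,\qquad\Xi=\sup_\rho\big\{\pair Z{\log(A\rho/f^\circ)}-\tfrac12\pen(\rho)\big\}.
\]
The supremum runs over all $\rho$ with finite energy and mass in $[c,C]$. The right-hand side is nonnegative also outside $\Omega_1$, as the choice $\rho=\rho^\circ$ shows. It therefore suffices to bound $\Ex\,\Xi$, and by Lemma~\ref{lem:contraction} we may replace the noise term by $C\pair{Z'}{A\rho-f^\circ}$.

Multiply $a(\cdot,y)$ by a cutoff function and expand it in a Fourier series on a cube. For $x\in D$ this gives $a(x,y)=\sum_{j\ge1}p_j(x)a_j(y)$ with $\norm{p_j}_{C^1}\lesssim j$ and $\sup|a_j|\lesssim j^{-6}$. Orthonormalize $a_1,a_2,\ldots$ in $L^2(\nu)$ to obtain $\phi_1,\phi_2,\ldots$, where $\phi_i=0$ if $a_i$ depends linearly on its predecessors. Let $\Sigma^2=1+S(\rho)+S(\rho^\circ)$. The functions $u_j(t)=\int p_j\dint(\rho_t-\rho_t^\circ)$ satisfy $\norm{u_j}_{H^1}\lesssim j\Sigma$. Hence the coefficients
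\[
c_i(t)=\int(A\rho_t-f_t^\circ)\phi_i\dint\nu=\sum_{j\ge i}u_j(t)\int a_j\phi_i\dint\nu
\]
satisfy $\norm{c_i}_{H^1}\lesssim i^{-4}\Sigma$. Expand them as $c_i=\sum_{k\ge0}c_{ik}\psi_k$ in the orthonormal cosine basis of $L^2((0,1))$. With the weights $w_{ik}=1+\beta i^4(1+k^2)$ we get
\[
\sum_{i,k}w_{ik}c_{ik}^2\lesssim\pen(\rho)+\beta\big(1+S(\rho^\circ)\big),\qquad\sum_{i,k}\frac1{w_{ik}}\lesssim\sum_i\frac1{i^2\sqrt\beta}\lesssim\frac1{\sqrt\beta}.
\]
The variables $z_{ik}=\pair{Z'}{\psi_k\phi_i}$ satisfy $\Ex z_{ik}^2\lesssim1/q$. Almost surely $\pair{Z'}{A\rho-f^\circ}=\sum c_{ik}z_{ik}$ for all $\rho$. Indeed, this holds for the partial sums $\sum_{j\le J}u_ja_j$, and these converge both uniformly and in the weighted norm. Young's inequality now yields
\[
\Ex\,\Xi\lesssim\beta\big(1+S(\rho^\circ)\big)+\Ex\sum_{i,k}\frac{z_{ik}^2}{w_{ik}}\lesssim\beta\big(1+S(\rho^\circ)\big)+\frac1{q\sqrt\beta}.\qedhere
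\]
\end{proof}

\begin{remark}[Need for structure]
No estimator has an algebraic Wasserstein rate uniformly over all ground truths of bounded energy. To see this, let $\varphi\ne0$ be a small nonnegative bump function in $D$. The two static densities $1\pm n^{-1}\partial_1(\varphi\sin nx_1)$ have Wasserstein distance $\gtrsim1/n$. Their images under $A$ differ by $O(n^{-p})$ for every $p$, so they cannot be told apart when $n$ is any positive power of $q$.
\end{remark}

We therefore turn to the ground truths for which the method was designed.

\begin{definition}[Cell configurations]\label{def:cells}
The class $\Cells$ consists of all $\pi^\dagger=\sum_{k=1}^Km_k\delta_{\gamma_k}$ with $\gamma_k\in\Gamma$ such that, for all $t$ and $k\ne l$,
\[
\Delta\le m_k\le\frac1\Delta,\qquad\norm{\dot\gamma_k}_2\le\frac1\Delta,\qquad|\gamma_k(t)-\gamma_l(t)|\ge4\Delta,\qquad\dist(\gamma_k(t),\partial D)\ge2\Delta .
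\]
We also write $\rho^\dagger\in\Cells$ for the corresponding curve of marginals.
\end{definition}

Any finite family of interior $H^1$ paths that do not collide, with positive masses, belongs to $\Cells$ for small $\Delta$. For the lower bounds we assume that $\Cells$ contains a static configuration $\sum_km_k\delta_{x_k}$ for which all the inequalities are strict. Constants may then depend on this configuration.

\begin{corollary}[Rate for the cell positions]\label{cor:positions}
Let $\pi^\dagger\in\Cells$ and $\beta\simeq q^{-2/3}$. Let $\rho^\sharp_t$ be nearest to $\hat\rho_t$ in $|\cdot|_{-2}$ among the atomic measures on $D$ with weights in $[\Delta,1/\Delta]$ and atoms at least $4\Delta$ apart. The number of atoms is not prescribed. Then
\[
\Ex\int_0^1\big(|\hat\rho_t-\rho^\dagger_t|_{-2}^2+|\rho^\sharp_t-\rho^\dagger_t|_{-1}^2\big)\dint t\lesssim q^{-2/3}.
\]
\end{corollary}

\begin{proof}
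The first term is bounded by Theorem~\ref{thm:data} and Assumption~\ref{ass:forward}(ii). The difference $T=\rho^\sharp_t-\rho^\dagger_t$ satisfies $|T|_{-2}\le2|\hat\rho_t-\rho^\dagger_t|_{-2}$. If $|T|_{-2}$ is below a small constant, then \eqref{eq:moments} shows that $\rho_t^\sharp$ has exactly one atom within $\Delta/2$ of each $\gamma_k(t)$, and no others. It also bounds the errors in their weights and positions by $C|T|_{-2}$. Thus $|T|_{-1}\lesssim|T|_{-2}$. Otherwise this inequality holds because $|T|_{-1}\lesssim1$.
\end{proof}

We now prepare the Wasserstein estimate for $\hat\rho$ itself. Let $\pi^\dagger\in\Cells$ and $q^{-2/3}\le\beta\le\beta_0$, where $\beta_0$ is sufficiently small. Put
\[
\eps=\beta+(\beta q^2)^{-1/3},\qquad h=\sqrt\beta,\qquad\ell=\sqrt{\beta/\eps}.
\]
The positions will be controlled on the time scale $h$ and the misplaced mass on the time scale $\ell$. One checks directly that
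\begin{equation}\label{eq:scales}
\tfrac1q\le h\le\ell\le1,\qquad(qh)^{-1/2}\le h,\qquad q^{-1/2}\le(q\ell)^{-1/2}\le\eps\le2\beta^{2/3},\qquad(\eps\ell)^2=\beta\eps .
\end{equation}
With the functions of Lemma~\ref{lem:likelihoodNoise} we define
\[
\Omega_0=\Omega_1\cap\{\norm{\xi_h}_2\le C\},\qquad\xi=1+\xi_1+\xi_\ell+\norm{\xi_\ell}_2,\qquad X=\norm\xi_8^2 .
\]
For every $p$ we have $\Prob(\Omega_0^c)\le C_p\beta^p$ and $\Ex X^p\le C_p$. On $\Omega_0$,
\begin{equation}\label{eq:Nh}
\mathcal N_h[u,u']\lesssim(qh)^{-1/2}\big(\norm u_2+h\norm{u'}_2\big)\le h\norm u_2+\beta\norm{u'}_2 .
\end{equation}

The \emph{oracle} is a minimizer $\tilde\pi=\sum_k\tilde m_k\delta_{\tg_k}$ of $\En$ under the constraints $|\tilde m_k-m_k|\le\Delta/2$ and $\norm{\tg_k-\gamma_k}_\infty\le\Delta$. It exists by the direct method and is used only in the proofs. We write $\tilde\theta=(\tilde m_k,\tg_k)_k$, $\theta^\dagger=(m_k,\gamma_k)_k$, $e=\tilde\theta-\theta^\dagger$ and $\tilde f=A\tilde\rho$. The derivative of the data term at the oracle, in the direction of a curve $T\in H^1((0,1);\X)$, is
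\begin{equation}\label{eq:r}
r(T)=\int AT\dint t\dint\nu-\frac1q\int\frac{AT}{\tilde f}\dint E_q=\int AT\,\frac{\tilde f-f^\dagger}{\tilde f}\dint t\dint\nu-\pair Z{AT/\tilde f}.
\end{equation}

Consider the Fisher form $b_t(T,T')=\int AT\,AT'/f^\dagger_t\dint\nu$. By \eqref{eq:moments} it is uniformly positive definite on the span of the masses $\delta_{\gamma_k(t)}$ and the dipoles $\partial_j\delta_{\gamma_k(t)}$. So every curve has a unique decomposition
\[
T=T^\perp+\sum_k\psi_k\cdot\nabla\delta_{\gamma_k}
\]
in which $T_t^\perp$ is $b_t$-orthogonal to all these dipoles. The coefficients are linear in $T_t$ and smooth in $\theta^\dagger_t$. Hence
\begin{equation}\label{eq:perp}
|T^\perp|+|\psi_k|\lesssim|T|,\qquad|\dot T^\perp|+|\dot\psi_k|\lesssim|\dot T|+|T||\dot\theta^\dagger| .
\end{equation}

The data term has a bias of size $h$ in $L^2$, caused by the position errors. Part (d) of the next lemma says that this bias is only of size $\beta=h^2$ when tested against $H^1$ curves.

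\begin{lemma}[Properties of the oracle]\label{lem:oracle}
On $\Omega_0$ the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\norm e_2\simeq\norm{\tilde f-f^\dagger}_2\lesssim h$ and $S(\tilde\pi)\le S(\pi^\dagger)+C(qh^3)^{-1/2}\lesssim1$.
\item For all $k$ and $\psi\in H^1((0,1);\R^d)$,
\[
r(\psi\cdot\nabla\delta_{\tg_k})=-2\beta\int_0^1\dtg_k\cdot\dot\psi\dint t\qquad\text{and}\qquad r(\delta_{\gamma_k})=O(\beta).
\]
\item $\max_k|\tilde m_k-m_k|\lesssim\beta+q^{-1/2}\xi_1$.
\item For all $T\in H^1((0,1);\X)$,
\[
r(T)=-\pair Z{AT^\perp/f^\dagger}+O\big(\beta\norm T_{H^1}+q^{-1/2}\xi_1\norm T_1\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\leavevmode
\paragraph{Step 1: Energy bound.}
Test $\tilde\rho_t-\rho^\dagger_t$ with $\chi(\frac12(x-\gamma_k))$ and with $(x-\gamma_k)\chi(\frac12(x-\gamma_k))$. By Assumption~\ref{ass:forward}(ii) this gives $|e|\lesssim|\tilde f-f^\dagger|_\nu$. The reverse inequality is clear. Since $\En(\tilde\pi)\le\En(\pi^\dagger)$, the relations \eqref{eq:basic}, \eqref{eq:N1} and \eqref{eq:Nh} yield
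\[
c\norm e_2^2+\beta S(\tilde\pi)\le\beta S(\pi^\dagger)+C(qh)^{-1/2}\Big(\norm e_2+h+h\sqrt{S(\tilde\pi)}\Big).
\]
As $(qh)^{-1/2}\le h$, we get $\norm e_2\lesssim h$ and $S(\tilde\pi)\lesssim1$. Inserting these bounds on the right proves (a).

It follows that $\norm e_\infty^2\lesssim\norm e_2\norm e_{H^1}\lesssim h$. For small $\beta_0$ the constraints are therefore inactive. Varying $\tg_k$ gives the first identity in (b), and varying $\tilde m_k$ gives $r(\delta_{\tg_k})=-\beta\norm{\dtg_k}_2^2$.

\paragraph{Step 2: Linearization.}
Put $U=\sum_k(\tilde m_k-m_k)\delta_{\gamma_k}$ and $W=\sum_km_k(\tg_k-\gamma_k)\cdot\nabla\delta_{\gamma_k}$. Then $(\tilde f-f^\dagger)/\tilde f=A(U+W)/f^\dagger+O(|e|^2)$ uniformly in $y$. In \eqref{eq:r} the remainder contributes $O(\beta\norm T_\infty)$. By \eqref{eq:N3} and \eqref{eq:Nh}, replacing $\tilde f$ by $f^\dagger$ in the noise term costs $O(h\norm T_\infty\norm e_2+\beta\norm T_{H^1})$. Thus
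\begin{equation}\label{eq:linearized}
r(T)=\int_0^1b_t(T,U+W)\dint t-\pair Z{AT/f^\dagger}+O(\beta\norm T_{H^1}).
\end{equation}
With \eqref{eq:N2} and \eqref{eq:Nh} this implies
\[
|r(T)|\lesssim h\norm T_2+\beta\norm T_{H^1}.
\]
We apply this bound to $\delta_{\gamma_k}-\delta_{\tg_k}$ and to $\psi\cdot(\nabla\delta_{\gamma_k}-\nabla\delta_{\tg_k})$. Their $L^2$ norms are $O(h)$ and $O(h\norm\psi_\infty)$, and their $H^1$ norms are $O(1)$ and $O(\norm\psi_{H^1})$. Together with the optimality conditions of Step 1 we obtain
\[
r(\delta_{\gamma_k})=O(\beta),\qquad r(\psi\cdot\nabla\delta_{\gamma_k})=O(\beta\norm\psi_{H^1}).
\]
This completes (b).

\paragraph{Step 3: Eliminating the position errors.}
By the last estimate and \eqref{eq:perp}, $r(T)=r(T^\perp)+O(\beta\norm T_{H^1})$. Apply \eqref{eq:linearized} to $T^\perp$. Since $W$ consists of dipoles, $b_t(T^\perp,W)=0$, and so
\begin{equation}\label{eq:projected}
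r(T)=\int_0^1b_t(T^\perp,U)\dint t-\pair Z{AT^\perp/f^\dagger}+O(\beta\norm T_{H^1}).
\end{equation}
Let $u=\max_k|\tilde m_k-m_k|$ and take $T=U$. Then $\norm U_{H^1}\lesssim u$, and $r(U)=O(\beta u)$ by (b). By \eqref{eq:moments} we have $b_t(U^\perp,U)=b_t(U^\perp,U^\perp)\gtrsim u^2$. By \eqref{eq:N2} with $s=1$, the noise term is $O(q^{-1/2}\xi_1u)$. This proves (c). Finally, (c) bounds the first term of \eqref{eq:projected} by $C(\beta+q^{-1/2}\xi_1)\norm T_1$, which proves (d).
\end{proof}

On $\Omega_0$ the oracle is an admissible reference measure for Section~\ref{sec:BB}, whose notation we now use.

\begin{lemma}[Growth of the functional]\label{lem:growth}
On $\Omega_0$, every $\pi$ of finite energy and mass $m\simeq1$ satisfies
\begin{equation}\label{eq:growth}
\En(\pi)-\En(\tilde\pi)\ge c\big(\norm{A\rho-A\tilde\rho}_2^2+\beta R\big)-C\eps\int_0^1\xi^2M\dint t .
\end{equation}
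In particular, for $\pi=\hat\pi$,
\begin{equation}\label{eq:oracleProperty}
\norm M_2+\norm{A\hat\rho-A\tilde\rho}_2+\sqrt{\beta R}\lesssim X\eps .
\end{equation}
\end{lemma}

\begin{proof}
Put $\varrho=\rho-\tilde\rho$, $n(t)=|A\varrho_t|_\nu$ and $u=A\varrho/\tilde f$. By \eqref{eq:moments} with $x_k=\tg_k(t)$,
\begin{equation}\label{eq:Mn}
M+\textstyle\sum_k|P_k|\lesssim|\varrho|\simeq n .
\end{equation}
We have the exact identity
\[
\En(\pi)-\En(\tilde\pi)=\underbrace{r(\varrho)+\beta\big(S(\pi)-S(\tilde\pi)\big)}_{=:\,\mathrm I}+\underbrace{\frac1q\int\big(u-\log(1+u)\big)\dint E_q}_{=:\,\mathrm{II}} .
\]

\paragraph{Step 1: The linear term.}
Recall that $\varrho=T+\sum_kP_k\cdot\nabla\delta_{\tg_k}$. By Lemma~\ref{lem:oracle}(b), the dipoles contribute exactly the cross term of Lemma~\ref{lem:expansion}(c). Hence
\[
\mathrm I\ge r(T)+\tfrac12\beta R-C\beta\norm M_\infty .
\]
We estimate $r(T)$ by Lemma~\ref{lem:oracle}(d) and by \eqref{eq:N2} with $s=\ell$. Using \eqref{eq:perp}, \eqref{eq:scales} and Lemma~\ref{lem:expansion}(a), we find
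\begin{align*}
|r(T)|&\lesssim\eps\int_0^1\xi_\ell\big(|T|+\ell|\dot T|+\ell|T||\dot\theta^\dagger|\big)\dint t+\eps\xi_1\norm T_1+\beta\norm T_{H^1}\\
&\lesssim\eps\int_0^1\xi\big(M+\ell\sqrt{MQ}\big)\dint t+\eps\ell\norm{\xi_\ell}_2\norm M_\infty+\beta\norm M_\infty+\beta\sqrt{\norm M_\infty R}.
\end{align*}
Let $\kappa>0$. Young's inequality, the identity $(\eps\ell)^2=\beta\eps$ and Lemma~\ref{lem:expansion}(b) give
\begin{align*}
\eps\ell\xi\sqrt{MQ}&\le\kappa\beta Q+C_\kappa\eps\xi^2M,\\
\eps\ell\norm{\xi_\ell}_2\norm M_\infty&\le\kappa\beta R+C_\kappa\eps(1+\norm{\xi_\ell}_2^2)\norm M_1,\\
\beta\norm M_\infty+\beta\sqrt{\norm M_\infty R}&\le\kappa\beta R+C_\kappa\beta\norm M_1 .
\end{align*}
Choosing $\kappa$ small and using $\beta\le\eps$, we arrive at $\mathrm I\ge\frac14\beta R-C\eps\int_0^1\xi^2M\dint t$.

\paragraph{Step 2: The quadratic term.}
Since $-1<u\le C$, we have
\[
\mathrm{II}\ge\frac cq\int(A\varrho)^2\dint E_q\ge c\norm n_2^2-C|\pair Z{(A\varrho)^2}| .
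\]
Put $J^2=\norm n_2^2+\beta R$. By Lemma~\ref{lem:expansion}(a), \eqref{eq:Mn} and $M\lesssim1$, we have $|\dot\varrho|\lesssim\sqrt Q+nv$. Thus $\norm{\dot\varrho}_2\lesssim\sqrt R+\norm n_\infty$. From $\norm n_\infty^2\lesssim\norm n_2^2+\norm n_2\norm{\dot\varrho}_2$ we deduce
\[
\norm n_\infty^2\lesssim\norm n_2^2+\norm n_2\sqrt R\lesssim J^2/h,\qquad h\norm{\dot\varrho}_2\lesssim J .
\]
Now \eqref{eq:N4} and \eqref{eq:Nh} yield
\[
|\pair Z{(A\varrho)^2}|\lesssim h\norm n_\infty\big(\norm n_2+h\norm{\dot\varrho}_2\big)\lesssim\sqrt h\,J^2 .
\]
For small $\beta_0$ this is absorbed by $c\norm n_2^2+\frac14\beta R$, which proves \eqref{eq:growth}.

\paragraph{Step 3: The minimizer.}
For $\pi=\hat\pi$ the left-hand side of \eqref{eq:growth} is nonpositive. By \eqref{eq:Mn} we get $J^2\lesssim\eps\norm\xi_4^2\norm M_2\lesssim\eps XJ$, and \eqref{eq:oracleProperty} follows.
\end{proof}

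\begin{theorem}[Wasserstein rates]\label{thm:upper}
Let $\pi^\dagger\in\Cells$, $q^{-2/3}\le\beta\le\beta_0$ and $\eps=\beta+(\beta q^2)^{-1/3}$.
\begin{enumerate}[label=(\alph*)]
\item The images satisfy $\Ex\big[\Loss(\hat\rho,\rho^\dagger)+|\hat m-m^\dagger|\big]\lesssim\eps$.
\item The trajectories satisfy $\Ex\,\W_{L^2}^2(\hat\pi,\pi^\dagger)\lesssim\eps^2/\beta$.
\item If $\pi^\dagger$ is fixed, $\beta\to0$ and $\beta q^{2/3}\to\infty$, then $\W_{H^1}(\hat\pi,\pi^\dagger)\to0$ in probability.
\end{enumerate}
For $\beta\simeq q^{-1/2}$, the bounds in (a) and (b) are both of order $q^{-1/2}$, and (c) applies.
\end{theorem}

\begin{proof}
The losses $\Loss$ and $\W_{L^2}$ are bounded, $\hat m\le N/q$, and $\Prob(\Omega_0^c)\lesssim\beta^2$. So $\Omega_0^c$ contributes $O(\beta)$ to the expectations, and we may work on $\Omega_0$. Couple $\tg_k$ with $\gamma_k$ and correct the masses. By Lemma~\ref{lem:oracle}(a),(c) this gives
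\begin{equation}\label{eq:oracleError}
\Loss(\tilde\rho,\rho^\dagger)+\W_{L^2}^2(\tilde\pi,\pi^\dagger)+|\tilde m-m^\dagger|\lesssim\beta+q^{-1/2}\xi_1\lesssim X\eps .
\end{equation}
By Lemma~\ref{lem:expansion}(d),(e) and \eqref{eq:oracleProperty},
\begin{equation}\label{eq:toOracle}
\Loss(\hat\rho,\tilde\rho)+|\hat m-\tilde m|\lesssim X\eps,\qquad\W_{H^1}^2(\hat\pi,\tilde\pi)\lesssim X^2\eps^2/\beta .
\end{equation}
The triangle inequality proves (a) and (b).

For (c), note that $\eps^2/\beta\le4\beta^{1/3}\to0$. By \eqref{eq:toOracle} it remains to show that $\tilde\pi$ converges. Along any sequence of realizations in $\Omega_0$, Lemma~\ref{lem:oracle}(a) gives $\tilde m_k\to m_k$ and $\tg_k\rightharpoonup\gamma_k$ in $H^1$. Since $qh^3\to\infty$, it also gives $\limsup S(\tilde\pi)\le S(\pi^\dagger)$. Hence $\tg_k\to\gamma_k$ strongly in $H^1$.
\end{proof}

\begin{remark}[Convergence of the momentum]
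The optimal momentum of $\hat\rho$ is $\hat\eta_t=\int\dot\gamma(t)\delta_{\gamma(t)}\dint\hat\pi$. In the setting of (c) it converges weakly-* in probability to the true momentum. For cell configurations the momentum is thus stable although the regularization vanishes in the limit.
\end{remark}

\begin{remark}[Time binning]\label{rem:bins}
Theorem~\ref{thm:upper} remains true if, as in \cite{MW}, $A\rho$ is averaged over time bins, provided these have equal length $\tau\lesssim1/q$. Let $N_i$ be the number of events in the $i$th bin and put $\zeta^2=\tau\sum_i(N_i/q)^2$, so that $\Ex\zeta^2\lesssim q^{-2}$. For masses $m\simeq1$, the oscillation of $\log A\rho$ over a bin is at most $C\sqrt{\tau S_i}$, where $S_i$ is the energy spent in that bin. Binning therefore changes $\En(\pi)$ by at most $C\zeta\sqrt{S(\pi)}\lesssim\zeta(1+\sqrt R)$. The binned minimizer still satisfies \eqref{eq:mass} and has mass $\simeq1$ on $\Omega_1$. By \eqref{eq:growth} it satisfies \eqref{eq:oracleProperty} with the additional term $(\zeta+\zeta^2/\beta)^{1/2}$, whose second moment is $O(1/q)=O(\eps^2)$.
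\end{remark}

We next show that both terms of $\eps$ are present.

\begin{theorem}[Sharpness for each weight]\label{thm:lower}
There are constants $c_1,C_1>0$ such that the following holds for $q^{-2/3}\le\beta\le\beta_0$.
\begin{enumerate}[label=(\alph*)]
\item If $\beta\le c_1q^{-1/2}$, then for \emph{every} $\pi^\dagger\in\Cells$ we have $\Loss(\hat\rho,\rho^\dagger)\gtrsim(\beta q^2)^{-1/3}$ with probability at least $\frac12$.
\item If $\beta\ge C_1q^{-2/3}$, then for some $\pi^\dagger\in\Cells$ we have $\Loss(\hat\rho,\rho^\dagger)\gtrsim\beta$ and $\norm{A\hat\rho-A\rho^\dagger}_2^2\gtrsim\beta$ with probability at least $\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbf e\in\R^d$ be a unit vector. For (a) put $\sigma=(\beta q^2)^{-1/3}$ and $\kappa=(\beta\sqrt q)^{1/3}\le c_1^{1/3}$. Then $q^{-1/2}=\kappa\sigma$, $\beta=\kappa^4\sigma$ and $\eps\le2\sigma$.

\paragraph{Step 1: A path that follows the noise.}
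Let $L$ be a large constant and let $c_1$ be so small that $L\kappa^2\le1$. Divide $[0,1]$ into intervals $I_i$ of length $s=1/\lceil1/(L\kappa^2)\rceil$. Then $qs\ge1$, and
\[
(qs)^{-1/2}\simeq L^{-1/2}\sigma,\qquad\beta/s^2\simeq L^{-2}\sigma,
\]
with constants independent of $L$. Put $\varphi(t)=\Delta\sin^2(\pi t/s)\mathbf e$, $F=\delta_{\gamma_1+\varphi}-\delta_{\gamma_1}$, and
\[
\zeta_i=\pair Z{\mathbf 1_{I_i}AF^\perp/f^\dagger}.
\]
These variables are independent and centred, with variance $q^{-1}\int_{I_i}b_t(F^\perp,F^\perp)\dint t$. Each $F_t^\perp$ has the form \eqref{eq:cone} with $\lambda=\delta_{\gamma_1+\varphi}$. So \eqref{eq:moments} gives $b_t(F^\perp,F^\perp)\gtrsim|\varphi|^4$, and $\Ex\zeta_i^2\simeq s/q$. Moreover $\Ex\zeta_i^4\lesssim(s/q)^2+s/q^3\lesssim(s/q)^2$. By H\"older's inequality the positive parts satisfy $\Ex\zeta_i^+=\frac12\Ex|\zeta_i|\gtrsim\sqrt{s/q}$. Hence $\sum_i\zeta_i^+$ has mean at least $cL^{-1/2}\sigma$ and variance $O(\kappa^2\sigma^2)$.

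Define $\gamma\in\Gamma$ by $\gamma=\gamma_1+\varphi$ on the intervals with $\zeta_i>0$ and $\gamma=\gamma_1$ on the others. Then $\norm{\dot\gamma}_2\lesssim1/s$. We apply Lemma~\ref{lem:oracle}(d) to $\delta_\gamma-\delta_{\gamma_1}$ and use $r(\delta_{\gamma_1})=O(\beta)$. On $\Omega_0$ this gives
\[
r(\delta_\gamma)+\beta\norm{\dot\gamma}_2^2\le-\sum_i\zeta_i^++C\big(L^{-2}\sigma+\kappa\sigma\xi_1\big).
\]
Fix $L$ large and then $c_1$ small. By Chebyshev's inequality, with probability at least $\frac34$ the event $\Omega_0$ occurs and the right-hand side is at most $-c\sigma$. The constant $c$ does not change if $c_1$ is decreased further.

\paragraph{Step 2: The minimizer has to misplace mass.}
For $\alpha>0$, the inequality $u-\log(1+u)\le u^2/2$ for $u\ge0$ gives
\[
\En(\tilde\pi+\alpha\delta_\gamma)-\En(\tilde\pi)\le-c\alpha\sigma+C\alpha^2 .
\]
Taking $\alpha$ to be a small multiple of $\sigma$ shows that $\En(\hat\pi)\le\En(\tilde\pi)-c\sigma^2$. By \eqref{eq:growth}, H\"older's inequality and \eqref{eq:oracleProperty},
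\[
\sigma\lesssim\int_0^1\xi^2M\dint t\le X\norm M_{4/3}\le X\norm M_1^{1/2}\norm M_2^{1/2}\lesssim X^{3/2}\norm M_1^{1/2}\sigma^{1/2}.
\]
After discarding an event of probability at most $\frac14$, we may assume $X\lesssim1$ and $|N/q-m^\dagger|\lesssim q^{-1/2}$. Then Lemma~\ref{lem:expansion}(d) gives
\[
\Loss(\hat\rho,\tilde\rho)+|\hat m-\tilde m|\gtrsim\norm M_1\gtrsim\sigma .
\]
By \eqref{eq:oracleError} we have $\Loss(\tilde\rho,\rho^\dagger)+|\tilde m-m^\dagger|\lesssim\kappa\sigma$. Furthermore $S(\hat\pi)\lesssim1+R\lesssim1$ by \eqref{eq:oracleProperty}, so \eqref{eq:mass} gives $|\hat m-m^\dagger|\lesssim\kappa\sigma$. Hence $\Loss(\hat\rho,\rho^\dagger)\ge c\sigma-C\kappa\sigma$. This proves (a) for small $c_1$.

\paragraph{Step 3: A path that is smoothed out.}
For (b) start from the static configuration fixed after Definition~\ref{def:cells}. Let $\varpi=\pi\lceil1/h\rceil$ and $\psi(t)=\cos(\varpi t)\mathbf e$. Replace the first path by $\gamma_1=x_1+\alpha\psi/\varpi$, where the constant $\alpha>0$ is so small that $\pi^\dagger\in\Cells$. Since $\dot\psi$ vanishes at $0$ and $1$, on $\Omega_0$ Lemma~\ref{lem:oracle}(b) gives
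\[
|r(\psi\cdot\nabla\delta_{\tg_1})|=2\beta\varpi^2\Big|\int_0^1\tg_1\cdot\psi\dint t\Big|\ge ch-C\norm e_2 .
\]
On the other hand, \eqref{eq:r}, \eqref{eq:N2} and \eqref{eq:Nh} bound the left-hand side by $C\norm e_2+C(qh)^{-1/2}$. For large $C_1$ we conclude that $\norm{\tilde f-f^\dagger}_2\simeq\norm e_2\gtrsim h$.

By \eqref{eq:oracleProperty}, \eqref{eq:oracleError} and \eqref{eq:toOracle},
\[
\norm{A\hat\rho-\tilde f}_2+|\hat m-m^\dagger|\lesssim X\eps\le2X\beta^{1/6}h .
\]
If $\beta_0$ is small, then with probability at least $\frac12$ these two errors are an arbitrarily small multiple of $h$. In that case
\[
h\lesssim\norm{A\hat\rho-A\rho^\dagger}_2\lesssim\Loss(\hat\rho,\rho^\dagger)^{1/2}+|\hat m-m^\dagger|,
\]
and both claims follow.
\end{proof}

Finally we compare with arbitrary estimators, including those that know $K$ and $\Delta$.

\begin{theorem}[Minimax lower bounds]\label{thm:minimax}
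Let $\check\rho$ be any estimator based on $E_q$.
\begin{enumerate}[label=(\alph*)]
\item If $K\ge2$, then $\sup_{\Cells}\Ex\,\Loss(\check\rho,\rho^\dagger)\gtrsim q^{-1/2}$. This holds already for static configurations with given positions.
\item For every $K$ we have $\sup_{\Cells}\Ex\norm{A\check\rho-A\rho^\dagger}_2^2\gtrsim q^{-2/3}$. The same bound holds for the losses in Corollary~\ref{cor:positions}.
\end{enumerate}
\end{theorem}

\begin{proof}
The laws of two Poisson processes with intensities $qf,qf'$, where $f,f'\simeq1$, have Kullback--Leibler divergence at most $Cq\norm{f-f'}_2^2$. We use the two-point method and Assouad's lemma \cite[Ch.\,2]{Tsybakov}. Let $\alpha>0$ be a small constant.

(a) In the fixed static configuration, move the mass $\alpha q^{-1/2}$ from $x_1$ to $x_2$. The two laws have divergence $O(\alpha^2)$, so they cannot be distinguished with small error probability. The two configurations satisfy $\Loss\gtrsim\alpha q^{-1/2}$. Since $\Loss^{1/2}$ obeys the triangle inequality, the claim follows.

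(b) Divide $[0,1]$ into intervals of length $s=1/\lceil q^{1/3}\rceil$. On each interval let the first path be either $x_1$ or $x_1+\alpha s\sin^2(\pi t/s)\mathbf e$. All these configurations lie in $\Cells$. By \eqref{eq:moments}, the two choices on one interval have squared distance $\simeq\alpha^2s^3$ in data space. Changing one choice thus changes the law by a divergence $O(\alpha^2qs^3)=O(\alpha^2)$. Assouad's lemma gives a risk of at least $cs^{-1}s^3\simeq q^{-2/3}$. The last assertion follows from $|AT|_\nu\lesssim|T|_{-2}\lesssim|T|_{-1}$.
\end{proof}

\begin{corollary}[Exact rate and optimal weight]
Let $A$ satisfy Assumption~\ref{ass:forward}, for instance a PET operator as in Theorem~\ref{thm:PET}. For $q^{-2/3}\le\beta\le\beta_0$,
\[
\sup_{\rho^\dagger\in\Cells}\Ex\,\Loss(\hat\rho,\rho^\dagger)\simeq\beta+(\beta q^2)^{-1/3}.
\]
If $K\ge2$, then within this range the reconstruction attains the minimax order $q^{-1/2}$ of $\Loss$ if and only if $\beta\simeq q^{-1/2}$. It attains the minimax order $q^{-2/3}$ in data space if and only if $\beta\simeq q^{-2/3}$, and for that weight $\Ex\,\Loss(\hat\rho,\rho^\dagger)\simeq q^{-4/9}$ for every $\rho^\dagger\in\Cells$ and all large $q$.
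\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}(a). If $\beta\le c_1q^{-1/2}$, the second term dominates and Theorem~\ref{thm:lower}(a) gives the lower bound. Otherwise the first term dominates up to a constant. In that case $q\ge(c_1/\beta_0)^2$, so for small $\beta_0$ we have $\beta\ge C_1q^{-2/3}$, and Theorem~\ref{thm:lower}(b) applies. The remaining statements follow from Theorems~\ref{thm:data}, \ref{thm:lower} and~\ref{thm:minimax}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SSW}
B.~Schmitzer, K.~P.~Sch\"afers, and B.~Wirth.
Dynamic cell imaging in PET with optimal transport regularization.
\emph{IEEE Trans. Med. Imaging}, 39(5):1626--1635, 2020.

\bibitem{LKP}
K.~S.~Lee, T.~J.~Kim, and G.~Pratx.
Single-cell tracking with PET using a novel trajectory reconstruction algorithm.
\emph{IEEE Trans. Med. Imaging}, 34(4):994--1003, 2015.

\bibitem{MSW}
M.~Mauritz, B.~Schmitzer, and B.~Wirth.
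A Bayesian model for dynamic mass reconstruction from PET listmode data.
\emph{SIAM J. Math. Anal.}, 56(5):5840--5880, 2024. arXiv:2311.17784.

\bibitem{BF}
K.~Bredies and S.~Fanzon.
An optimal transport approach for solving dynamic inverse problems in spaces of measures.
\emph{ESAIM Math. Model. Numer. Anal.}, 54(6):2351--2382, 2020.

\bibitem{BCFR}
K.~Bredies, M.~Carioni, S.~Fanzon, and F.~Romero.
A generalized conditional gradient method for dynamic inverse problems with optimal transport regularization.
\emph{Found. Comput. Math.}, 23(3):833--898, 2023.

\bibitem{MW}
M.~Mauritz and B.~Wirth.
Convergence of Poisson point processes and of optimal transport regularization with application in variational analysis of PET reconstruction.
\emph{Inverse Problems}, 41:035002, 2025. arXiv:2407.17135.

\bibitem{CFG}
E.~J.~Cand\`es and C.~Fernandez-Granda.
Super-resolution from noisy data.
\emph{J. Fourier Anal. Appl.}, 19(6):1229--1254, 2013.

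\bibitem{DP}
V.~Duval and G.~Peyr\'e.
Exact support recovery for sparse spikes deconvolution.
\emph{Found. Comput. Math.}, 15(5):1315--1355, 2015.

\bibitem{AARW}
G.~S.~Alberti, H.~Ammari, F.~Romero, and T.~Wintz.
Dynamic spike superresolution and applications to ultrafast ultrasound imaging.
\emph{SIAM J. Imaging Sci.}, 12(3):1501--1527, 2019.

\bibitem{HSW}
M.~Holler, A.~Schl\"uter, and B.~Wirth.
Dimension reduction, exact recovery, and error estimates for sparse reconstruction in phase space.
\emph{Appl. Comput. Harmon. Anal.}, 70:101631, 2024.

\bibitem{WH}
F.~Werner and T.~Hohage.
Convergence rates in expectation for Tikhonov-type regularization of inverse problems with Poisson data.
\emph{Inverse Problems}, 28(10):104004, 2012.

\bibitem{Chen}
J.~Chen.
Optimal rate of convergence for finite mixture models.
\emph{Ann. Statist.}, 23(1):221--233, 1995.

\bibitem{ZV}
Y.~Zhang and S.~Volgushev.
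Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures.
arXiv:2604.12087, 2026.

\bibitem{Pinelis}
I.~Pinelis.
Optimum bounds for the distributions of martingales in Banach spaces.
\emph{Ann. Probab.}, 22(4):1679--1706, 1994.

\bibitem{LRS}
T.~Liang, A.~Rakhlin, and K.~Sridharan.
Learning with square loss: localization through offset Rademacher complexity.
In \emph{Proceedings of the 28th Conference on Learning Theory}, pages 1260--1285, 2015.

\bibitem{MZ}
R.~Meir and T.~Zhang.
Generalization error bounds for Bayesian mixture algorithms.
\emph{J. Mach. Learn. Res.}, 4:839--860, 2003.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Birkh\"auser, second edition, 2008.

\bibitem{vdG}
S.~van de Geer.
\emph{Empirical Processes in M-Estimation}.
Cambridge University Press, 2000.

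\bibitem{Tsybakov}
A.~B.~Tsybakov.
\emph{Introduction to Nonparametric Estimation}.
Springer, 2009.

\end{thebibliography}

\end{document}
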